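\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem*{metaq}{Meta Question}
\newtheorem{question}{Question}
\DeclareMathOperator{\Stack}{Stack}
\DeclareMathOperator{\Swap}{Swap}
\DeclareMathOperator{\BR}{BR}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Maximizing utility against learners whose learning rates are unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent that knows how its opponents learn can plan its actions so as to shape their behavior. In general-sum games such plans can beat every constant strategy, and optimal plans can be hard to compute. We study this problem when the agent knows the learners' payoffs and algorithms, but knows their step sizes only in distribution. Our main result concerns unmodified projected gradient ascent, whose swap regret can be linear at any given small step size. We prove that on every sequence of $T$ reward vectors over $m$ actions, its swap regrets at the step sizes $1,1/2,1/4,\dots$, down to $1/T$, \emph{sum} to $O(T\log m)$. Hence gradient ascent with a random step size has expected swap regret $O(T\log m/\log T)$ on every fixed sequence, and we show that this rate is tight. Consequently, in almost every general-sum game, a constant strategy computable in polynomial time is an asymptotically optimal plan. Up to a $\log\log$ factor, the bound extends to gradient ascent on any convex set, with no dependence on the dimension, and to Fixed Share. Finally, we determine the optimal long-run utility against several such learners with separated learning rates. It is the value of an explicit linear program, which describes a nested Bayesian persuasion problem.
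\end{abstract}

\section{Introduction}

Prices, bids and other recurring decisions are increasingly delegated to online learning algorithms. An agent that faces such an algorithm can try to shape what it learns. Assos, Dagan and Daskalakis \cite{ADD} studied this planning problem for an \emph{optimizer} that knows the learner's payoffs and algorithm. In zero-sum games, they showed that a constant strategy is optimal against the Replicator Dynamics and can be found efficiently. General-sum games are different. Against Multiplicative Weights Update (MWU), a time-varying plan can beat every constant strategy by $\Omega(T)$ over $T$ rounds \cite{DSS}, and finding a near-optimal plan is NP-hard \cite{ADR}.

An optimizer may well know which algorithm its opponent runs, since few are in common use. It is less likely to know the step size. Against MWU this hardly matters, because the plans of \cite{DSS} work against all mean-based learners at once. Projected gradient ascent is also manipulable \cite{FST}, but the known constructions choose the rewards after the step size has been fixed. This suggests the following question.

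\begin{metaq}
What is the best plan against learners whose learning rates are known only in distribution? Can it be computed efficiently?
\end{metaq}

\paragraph{Setting.}
In each round $t=1,\dots,T$ the optimizer plays a distribution $x(t)\in\Delta_n$ over $n$ actions, and the learner plays $y(t)\in\Delta_m$. They receive $x(t)^\top Ay(t)$ and $x(t)^\top By(t)$, where $A,B\in[-1,1]^{n\times m}$. The learner observes its reward vector $u(t)=B^\top x(t)$. As in \cite{ADD,ADR}, the optimizer chooses a \emph{plan}, that is, a sequence $x(1),\dots,x(T)$ fixed in advance. The learner's step size $\eta$ is drawn once, independently of the plan, and the optimizer maximizes its expected total utility. We assume $m,T\ge2$, and $\log$ has base $2$.

\paragraph{A single learner.}
In a generic game, a constant strategy earns nearly the Stackelberg value against any no-regret learner. Earning more requires the learner to have swap regret \cite{DSS}. Algorithms without swap regret are usually built by combining many no-regret learners \cite{BM,DDFG,PR}. We ask whether uncertainty about one number can do the same job.

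\begin{question}
Can one reward sequence give gradient ascent large swap regret at many step sizes simultaneously?
\end{question}

\paragraph{Several learners.}
When the optimizer faces both slow and fast learners, timing becomes useful for another reason. A slow learner responds to the average of an oscillating plan, while a fast learner responds to each phase.

\begin{question}
How much can the optimizer gain from differences in speed between learners, and what does the optimal plan look like?
\end{question}

\subsection{Preliminaries}

Throughout, rewards on the simplex satisfy $u(t)\in[-1,1]^m$, and the \emph{historical rewards} are $h(t)=\sum_{s<t}u(s)$.

\begin{definition}[Stackelberg value]
Let $\BR(x)=\arg\max_j x^\top Be_j$. The Stackelberg value is
$\Stack(A,B)=\max\{x^\top Ae_j: x\in\Delta_n,\ j\in\BR(x)\}$.
\end{definition}

\begin{definition}[Swap regret]
The swap regret of the learner with step size $\eta$ is
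\[
\Swap(\eta)=\max_{\phi:[m]\to[m]}\ \sum_{t=1}^T\sum_{i=1}^m y_i(t)\big(u_{\phi(i)}(t)-u_i(t)\big).
\]
\end{definition}

\begin{definition}[Ladders]
A \emph{ladder} is a set $H=\{\eta_0,2\eta_0,\dots,2^{N-1}\eta_0\}$ of step sizes. A step size $\eta$ is \emph{log-uniform} on $[\eta_0,\eta_1]$ if $\log\eta$ is uniform on $[\log\eta_0,\log\eta_1]$. We write $\rho=\eta_1/\eta_0$.
\end{definition}

Bounds for ladders give bounds for log-uniform step sizes, because
\begin{equation}\label{eq:ladder}
\E\,f(\eta)=\frac1{\log\rho}\int_0^1\ \sum_{\nu\ge0:\ 2^{\nu+s}\le\rho}f(2^{\nu+s}\eta_0)\,ds .
\end{equation}

\subsection{Algorithms for the learner}

\begin{definition}[Projected gradient ascent \cite{Z}]
The learner starts at some $y(1)\in\Delta_m$ and sets $y(t+1)=\Pi\big(y(t)+\eta u(t)\big)$, where $\Pi$ is the Euclidean projection onto $\Delta_m$. Equivalently, for a normalizing threshold $\theta(t)\in\mathbb R$,
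\begin{equation}\label{eq:threshold}
y_i(t+1)=\max\{0,\ y_i(t)+\eta u_i(t)-\theta(t)\}.
\end{equation}
\end{definition}

\begin{definition}[Fixed Share \cite{HW}]
The learner starts at the uniform distribution. It computes the MWU update $\tilde y_i\propto y_i(t)e^{\eta u_i(t)}$ and sets $y_i(t+1)=(1-1/T)\tilde y_i+1/(mT)$.
\end{definition}

Both algorithms move slowly and have small regret on every interval. We isolate these two properties.

\begin{definition}[Forgetful learners]
Let $\mathcal K$ be a compact convex subset of the unit ball of a normed space, let the rewards lie in the dual unit ball, and let $\kappa\ge1$. A sequence $y(t)\in\mathcal K$ is \emph{$(\kappa,\eta)$-forgetful} for these rewards if
\begin{align}
\|y(t+1)-y(t)\|&\le\kappa\eta&&\text{for all $t$,}\tag{F1}\\
\textstyle\sum_{t\in I}\ip{u(t)}{z-y(t)}&\le\kappa\,(1/\eta+\eta|I|)&&\text{for all intervals $I$ and all $z\in\mathcal K$.}\tag{F2}
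\end{align}
A deterministic algorithm, depending measurably on $\eta$, is \emph{$\kappa$-forgetful} if this holds for all rewards and all $\eta\in[1/T,1]$. On $\Delta_m$ we use the $\ell_1$ norm.
\end{definition}

The regret bound of \cite{Z} holds from any starting point. Thus gradient ascent is $m$-forgetful on $\Delta_m$, and $2$-forgetful on any compact convex subset of a Euclidean unit ball. Fixed Share is $(\ln(mT)+3)$-forgetful. Indeed, it moves by at most $\eta+2/T$ per round, and Hoeffding's lemma gives
\[
\ln y_i(t+1)\ge\ln y_i(t)+\eta\big(u_i(t)-\ip{u(t)}{y(t)}\big)-\eta^2/2-2/T .
\]
Summing over $I$ and using $y_i\ge 1/(mT)$ gives (F2).

\subsection{Our results}

\subsubsection{A single learner}

Our main theorem says that a reward sequence has a bounded amount of swap regret to distribute among step sizes.

\begin{theorem}[informal]\label{inf:main}
For projected gradient ascent, every reward sequence and every ladder $H\subset[1/T,1]$,
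\[
\sum_{\eta\in H}\Swap(\eta)\le100\,T\log m .
\]
A log-uniform step size has expected swap regret $O\big(T\min\{1,\log m/\log\rho\}\big)$. In the worst case, no distribution on the same range does better by more than a constant factor.
\end{theorem}

The upper bound is Theorem~\ref{thm:main} and the lower bound is Theorem~\ref{thm:lower}. In particular, only $O(\varepsilon^{-1}\log m)$ step sizes of a ladder can have swap regret $\varepsilon T$, however long the horizon is. For fixed $m$, drawing $\eta$ from $[T^{-1/2},\rho T^{-1/2}]$ keeps the external regret at $O(\rho\sqrt T)$, and makes the expected swap regret $o(T)$ as soon as $\rho\to\infty$.

This solves the optimizer's problem to first order. It gives a general-sum counterpart of the zero-sum theorem of \cite{ADD}.

\begin{theorem}[informal]\label{inf:opt}
Let $\eta$ be log-uniform on $[T^{-2/3},T^{-1/3}]$. In almost every game, the best plan against gradient ascent earns $T\Stack(A,B)\pm O(T/\log T)$. A constant strategy that is optimal to this accuracy can be computed in polynomial time.
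\end{theorem}

Theorem~\ref{inf:opt} is restated as Corollary~\ref{cor:opt}. A slightly weaker bound holds for all forgetful learners, against all Lipschitz deviations.

\begin{theorem}[informal]\label{inf:general}
Let $\alpha$ be uniform on a fixed subinterval of $[0,1]$. On every reward sequence, gradient ascent with step sizes $t^{-\alpha}$ on any convex set has expected Lipschitz swap regret $O(T\log\log T/\log T)$, independently of the dimension. Fixed Share with $\eta=T^{-\alpha}$ has expected swap regret $O(T\log\log(mT)/\log T)$.
\end{theorem}

The proof is in Section~\ref{sec:general} (Theorem~\ref{thm:general} and Corollary~\ref{cor:general}).

\subsubsection{Several learners}

Suppose that the optimizer plays the same plan against several forgetful learners, grouped into speed classes with disjoint ranges of the exponent $\alpha$.

\begin{theorem}[informal]\label{inf:many}
For almost all payoffs, the optimal utility per round converges to the value of a linear program, whose size is polynomial when the number of learners is fixed. In this program the optimizer discloses information about its own action in stages, and faster learners receive more stages. The value is approached by plans that oscillate on one time scale per class.
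\end{theorem}

Theorem~\ref{inf:many} is restated and proved in Section~\ref{sec:many} (Theorem~\ref{thm:many}). There we also treat learners who play an arbitrary game among themselves with a common random step size (Proposition~\ref{prop:cce}).

\paragraph{Scope.}
Two restrictions are necessary. First, the results do not extend to plain MWU (Example~\ref{ex:mwu}). Second, an optimizer that watches a single learner and infers its step size can exploit it (Theorem~\ref{thm:lower}). The ladder bound, however, holds for every sequence. It therefore also limits an optimizer that is adaptive and fully informed, when it faces a population with diverse step sizes (Corollary~\ref{cor:opt}(c)).

\subsection{Related Work}

\paragraph{Optimizing against no-regret learners.}
This line of work began with \cite{BMSW,DSS}. Low swap regret is sufficient \cite{DSS} and necessary \cite{MMSS} for holding every optimizer to its Stackelberg value. Hardness of planning was shown for fictitious play \cite{ADD}, for MWU \cite{ADR}, and for a broad class of mean-based learners \cite{SV}. Our model differs from theirs in the learner and in what the optimizer knows.

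\paragraph{The regret of gradient ascent.}
Gradient ascent controls more than external regret \cite{Ah,CDLWZ}, and it is strategically robust in first-price auctions \cite{KSS}. Soleymani, Farina and Jaillet \cite{SFJ} identify the limit of such guarantees: deviations along gradient fields are controlled, while deviations with nonzero circulation can be given linear regret. Explicit examples of linear swap regret and of manipulation appear in \cite{Zhao,FST}. We show that this obstruction disappears when the rewards are chosen before the step size.

\paragraph{Swap regret from multiple time scales.}
The closest work is that of Dagan, Daskalakis, Fishelson and Golowich \cite{DDFG} and of Peng and Rubinstein \cite{PR}. They mix learners that are updated lazily and restarted at geometrically spaced scales, and they telescope the rewards of the best action per block. Theorem~\ref{thm:general} adapts their argument to unmodified algorithms, at a cost of a factor $\log\log T$. The tight bound of Theorem~\ref{thm:main} needs a different argument, based on truncated variation. One ingredient, Lemma~\ref{lem:young}, is a discrete form of an inequality of \L{}ochowski \cite{Lo}. In Section~\ref{sec:many} we use the known fact that a bounded sequence has nearly constant local averages at most scales \cite{Dr,FKT}.

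\paragraph{Several learners.}
Collina, Fullerton, Liu and Weinberg \cite{CFLW} construct jointly non-manipulable no-regret learners against an optimizer that sees their current strategies, and show that this task is PPAD-hard. Proposition~\ref{prop:cce} uses their coarse correlated equilibrium benchmark. Our linear program is a multi-stage version of Bayesian persuasion \cite{KG}, in which the sender also chooses the prior.

\section{Optimizing utility against a single learner}

\subsection{Projected gradient ascent}

\begin{theorem}\label{thm:main}
Fix $u(1),\dots,u(T)\in[-1,1]^m$ and a ladder $H\subset[1/T,1]$. For each $\eta\in H$, run projected gradient ascent from an arbitrary initial point. Then
\[
\sum_{\eta\in H}\Swap(\eta)\le100\,T\log m .
\]
Hence, by \eqref{eq:ladder}, if $\eta$ is log-uniform on $[\eta_0,\eta_1]\subset[1/T,1]$, then $\E\Swap(\eta)\le100\,T\log m/\log\rho$.
\end{theorem}

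\begin{proof}[Proof sketch]
We compare the swapped iterates with a second run of gradient ascent that is $\mathrm{poly}(m)$ times faster. The advantage of the faster run over the slower one telescopes along the ladder to $O(T\log m)$. What remains is a discrete Stieltjes integral, which is controlled by the oscillations of the two runs (Lemma~\ref{lem:young}). An oscillation of the iterates requires a proportionally large oscillation of some difference $h_i-h_j$ (Lemma~\ref{lem:mass}). These differences do not depend on $\eta$, and their total variation is $O(T)$. All step sizes therefore draw on one budget (Lemma~\ref{lem:energy}).
\end{proof}

We now give the full proof. Sequences are indexed by the times $1,\dots,T+1$. A \emph{span} is an interval $[s,t]$ with $s<t$, and the \emph{increment} of $f$ on it is $f[s,t]=f(t)-f(s)$. Spans are \emph{non-overlapping} if they share at most an endpoint. For $c>0$, the \emph{$c$-score} of a family of non-overlapping spans is $\sum(f[s,t]-c)$. Let $V_c(f;I)\ge0$ be the largest $c$-score of a family, possibly empty, inside the interval $I$. We omit $I$ when it is the whole time range. Put
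\[
W_c(f;I)=V_c(f;I)+V_c(-f;I),\qquad Q(f)=\int_0^\infty W_c(f)\,dc .
\]
Directly from the definitions, $V_c$ is nonincreasing in $c$, and $W_c(f)$ is at most the total variation of $f$. Moreover,
\[
W_{2c}(f-g;I)\le W_c(f;I)+W_c(g;I),\qquad Q(af)=a^2Q(f).
\]

\begin{lemma}\label{lem:young}
Let $\Lambda(f,g)=\sum_{t=1}^T(f(t)-f(1))(g(t+1)-g(t))$. For every $a>0$,
\[
|\Lambda(f,g)|\le48\big(aQ(f)+Q(g)/a\big).
\]
\end{lemma}

\begin{proof}
Set $f^c(1)=f(1)$. For $t>1$, set $f^c(t)=f(t)$ if $|f(t)-f^c(t-1)|\ge2c$, and $f^c(t)=f^c(t-1)$ otherwise. Then $\|f-f^c\|_\infty\le2c$. The jumps of $f^c$ are increments of $f$ on non-overlapping spans, and a jump of size $d\ge2c$ satisfies $d\le2(d-c)$. So $f^c$ has total variation at most $2W_c(f)$. Define $g^c$ in the same way.

The sequences $F=f^c-f^{2c}$ and $G=g^c-g^{2c}$ vanish at time $1$ and are bounded by $6c$. By bilinearity,
\[
\Lambda(f^c,g^c)-\Lambda(f^{2c},g^{2c})=\Lambda(F,g^c)+\Lambda(f^{2c},G).
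\]
The first term has absolute value at most $12cW_c(g)$. The second equals $\sum_s f^{2c}[s,s+1]\,(G(T+1)-G(s+1))$, so it has absolute value at most $24cW_c(f)$.

Sum over $c\in\{2^\nu:\nu\in\mathbb Z\}$. The left side telescopes to $\Lambda(f,g)$, because the approximations are exact for small $c$ and constant for large $c$. Since $cW_c\le2\int_{c/2}^cW_{c'}\,dc'$, we get the claim for $a=1$. Applying this case to $\sqrt a f$ and $g/\sqrt a$ gives the general one.
\end{proof}

The next lemma says that probability leaves a set of actions only when an outside action outperforms one of its members.

\begin{lemma}\label{lem:mass}
Run gradient ascent with step size $\eta$. Let $S\subset[m]$ and $Y=\sum_{i\in S}y_i$, and suppose $Y[s,t]=-d<0$. Then there are $i\in S$, $j\notin S$ and a span $[s',t']\subset[s,t]$ such that $(h_j-h_i)[s',t']\ge d/(m\eta)$.
\end{lemma}

\begin{proof}
Let $t'$ minimize $Y$ on $[s,t]$. Then $Y[s,t']\le-d$, so some $j\notin S$ has $y_j[s,t']\ge d/m$. Let $s'$ be the last minimizer of $y_j$ on $[s,t']$. Then $s'<t'$ and $y_j[s',t']\ge d/m$, and $y_j$ is positive at the times $s'+1,\dots,t'$. By the choice of $t'$ we have $Y[s',t']\le0$, so some $i\in S$ has $y_i[s',t']\le0$. With $\Theta=\sum_{r=s'}^{t'-1}\theta(r)$, Eq.~\eqref{eq:threshold} gives
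\[
y_j[s',t']=\eta h_j[s',t']-\Theta,\qquad y_i[s',t']\ge\eta h_i[s',t']-\Theta .
\]
Subtracting proves the lemma.
\end{proof}

We will charge oscillations to differences $V_c-V_\lambda$, since these telescope as the scale $\lambda$ varies.

\begin{lemma}\label{lem:surgery}
Let $0<c\le\lambda/2$ and $D_f=V_c(f)-V_\lambda(f)$.
\begin{enumerate}
\item[(a)] If each of $r$ non-overlapping spans contains both an increment of $f$ above $\lambda$ and one below $-\lambda$, then $r\le4D_f/\lambda$.
\item[(b)] If the disjoint intervals $I_1,\dots,I_r$ contain no increment of $f$ above $\lambda$, then $\sum_pV_c(f;I_p)\le D_f+2\lambda r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a family with $\lambda$-score $V_\lambda(f)$.

(a) Evaluating the $c$-score of $\mathcal F$ gives $D_f\ge|\mathcal F|\lambda/2$. It suffices to show that each of the $r$ spans has an endpoint of a member of $\mathcal F$ in its interior, since then $r\le2|\mathcal F|$. A span without this property either overlaps no member of $\mathcal F$, or lies inside one. In the first case, add to $\mathcal F$ its subspan with increment above $\lambda$. In the second case, cut its subspan with increment below $-\lambda$ out of that member, which increases $|\mathcal F|$ by at most one. Either change raises the $\lambda$-score, a contradiction.

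(b) For $p=1,\dots,r$ in turn, we modify $\mathcal F$ so that no member overlaps $I_p$. Members inside $I_p$ have nonpositive $\lambda$-score, and we delete them. At most two members extend beyond $I_p$ on exactly one side, and trimming each costs at most $\lambda$. If a member extends beyond $I_p$ on both sides, then it is the only one that overlaps $I_p$, and cutting out $I_p$ costs at most $2\lambda$. The final family has $\lambda$-score, and hence $c$-score, at least $V_\lambda(f)-2\lambda r$. Adding to it an optimal family for each $V_c(f;I_p)$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\mathcal E(\eta)=\max_iQ(y_i)$, where $y$ is the run with step size $\eta$. For every ladder $H\subset[1/T,\infty)$,
\[
\sum_{\eta\in H}\mathcal E(\eta)/\eta\le120\,m^6T .
\]
\end{lemma}

\begin{proof}
Let $\Psi(c)=\sum_{i\ne j}V_c(h_i-h_j)$, summed over ordered pairs. This function is nonincreasing, takes values in $[0,m^2T]$, and does not depend on $\eta$. Fix $\eta$ and $\gamma\in(0,1]$, and put
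\[
\lambda=1/\eta,\qquad c=\frac{\gamma\lambda}{2m^2},\qquad D=\Psi(c)-\Psi(\lambda).
\]
We first prove that for every action $i$,
\begin{equation}\label{eq:osc}
W_\gamma(y_i)\le34m^3(1+D/\lambda).
\end{equation}

\emph{Partitioning time.} Call an interval \emph{calm} if no difference $h_i-h_j$ has both an increment above $\lambda$ and one below $-\lambda$ inside it. Partition the times greedily, from left to right, into maximal calm intervals $I_1,\dots,I_r$. Extending each of the first $r-1$ intervals by one step gives non-overlapping spans that are not calm. Lemma~\ref{lem:surgery}(a), summed over pairs of actions, yields
\begin{equation}\label{eq:count}
r\le1+4D/\lambda .
\end{equation}

\emph{One calm interval.} Let $I$ be calm. For every pair of actions, at least one of $h_i-h_j$ and $h_j-h_i$ has no increment above $\lambda$ in $I$. Every tournament has a Hamiltonian path. We can therefore number the actions, depending on $I$, so that none of the sequences $f_a=h_{a+1}-h_a$, $1\le a<m$, has an increment above $\lambda$ in $I$. Put
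\[
Y_p=y_1+\dots+y_p,\qquad Z_I=\frac{m^2}{\lambda}\sum_{a<m}V_c(f_a;I).
\]
Suppose $Y_p$ falls by $d>0$ on a span in $I$. By Lemma~\ref{lem:mass}, some $h_j-h_i$ with $i\le p<j$ rises by at least $d\lambda/m$ on a subspan $[s',t']$. Hence some $f_a$ rises there by at least $d\lambda/m^2$, which means that
\[
d-\gamma/2\le(m^2/\lambda)\,(f_a[s',t']-c).
\]
Summing over an optimal family gives $V_{\gamma/2}(-Y_p;I)\le Z_I$.

Since $0\le Y_p\le1$, the sum of the increments of $Y_p$ on a family of spans is at most $1$ plus the sum of the increments of $-Y_p$ on the gaps between them. There are fewer gaps than spans, so $V_{\gamma/2}(Y_p;I)\le Z_I+1$. Finally, $y_p=Y_p-Y_{p-1}$ with $Y_0=0$. Thus every action $i$ satisfies $W_\gamma(y_i;I)\le4Z_I+2$.

\emph{All intervals.} Each of the $r$ intervals uses $m-1$ ordered pairs of actions. Applying Lemma~\ref{lem:surgery}(b) to each ordered pair, with the intervals that use it, gives
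\[
\sum_IZ_I\le(m^2/\lambda)\big(D+2\lambda(m-1)r\big).
\]
In any family of non-overlapping spans, at most $r-1$ are not contained in a single interval, and each of these contributes at most $1$ to a score of $\pm y_i$. Therefore
\[
W_\gamma(y_i)\le4r+4\sum_IZ_I\le4m^2D/\lambda+8m^3r .
\]
Together with \eqref{eq:count} and $m\ge2$, this proves \eqref{eq:osc}.

\emph{All step sizes.} We have $W_\gamma(y_i)=0$ for $\gamma\ge1$, so integrating \eqref{eq:osc} gives
\[
\lambda\,\mathcal E(1/\lambda)\le34m^3\Big(\lambda+\int_0^1\Big[\Psi\Big(\frac{\gamma\lambda}{2m^2}\Big)-\Psi(\lambda)\Big]d\gamma\Big).
\]
The values of $\lambda$ along the ladder sum to at most $2T$. For fixed $\gamma$, let $q=\lceil\log(2m^2/\gamma)\rceil$. The bracket is at most $\Psi(2^{-q}\lambda)-\Psi(\lambda)$, and these differences telescope along the ladder to at most $qm^2T$. Also $\int_0^1q\,d\gamma\le2+\log e+2\log m\le3m$. The total is at most $34m^3(2+3m^3)T\le120m^6T$.
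\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=28+\lceil14\log m\rceil$ and $M=2^d$. Extend the ladder upward, and start the additional runs anywhere. For the run $y$ with step size $\eta$, write
\[
R(\eta)=\sum_t\ip{u(t)}{y(t)},\qquad P(\eta)=\sum_t\ip{u(t)}{y(t+1)} .
\]
Fix $\eta\in H$. Let $\phi$ attain $\Swap(\eta)$, and put $z(t)=\sum_iy_i(t)e_{\phi(i)}$. Let $w$ be the run with step size $M\eta$. The optimality condition for the projection gives
\[
M\eta\,\ip{u(t)}{z(t)-w(t+1)}\le\ip{w(t+1)-w(t)}{z(t)-w(t+1)} .
\]
To sum the right side over $t$, we use
\begin{align*}
\sum_t\ip{w(t+1)-w(t)}{z(t)}&=\ip{w(T+1)-w(1)}{z(1)}+\sum_i\Lambda(y_i,w_{\phi(i)}),\\
\sum_t\ip{w(t+1)-w(t)}{w(t+1)}&\ge\tfrac12\big(\|w(T+1)\|_2^2-\|w(1)\|_2^2\big)\ge-\tfrac12 .
\end{align*}
The boundary term in the first line is at most $1$. Lemma~\ref{lem:young} with $a=\sqrt M$ now yields
\begin{align*}
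\Swap(\eta)=\sum_t\ip{u(t)}{z(t)}-R(\eta)\le{}&\big[P(M\eta)-P(\eta)\big]+\big[P(\eta)-R(\eta)\big]\\
&+\Big[\frac3{2M\eta}+\frac{48m}{\sqrt M}\Big(\frac{\mathcal E(\eta)}{\eta}+\frac{\mathcal E(M\eta)}{M\eta}\Big)\Big].
\end{align*}
We sum each bracket over $H$.
\begin{itemize}
\item Since $|P|\le T$, the first telescopes to at most $2dT\le(58+28\log m)T$.
\item The second is at most $T\min\{2,m\eta\}$. At most $\log m+1$ elements of $H$ exceed $1/m$, so it sums to at most $(4+2\log m)T$.
\item By Lemma~\ref{lem:energy}, the third sums to at most $3T/M+11520\,m^7T/\sqrt M$. This is at most $T$, because $\sqrt M\ge2^{14}m^7$.
\end{itemize}
The total is at most $(63+30\log m)T\le100\,T\log m$.
\end{proof}

\subsection{The optimizer's best plan}

Call a game \emph{nondegenerate} if every learner action that is a best response to some $x$ is the unique best response to some $x'$. Almost every game is nondegenerate, as we check in Section~\ref{sec:many}. The passage from swap regret to utility below is due to \cite{DSS}, and we include a short proof.

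\begin{corollary}\label{cor:opt}
For every game $(A,B)$ there is a constant $C$ such that the following hold against projected gradient ascent.
\begin{enumerate}
\item[(a)] If $\eta$ is log-uniform on $[T^{-2/3},T^{-1/3}]$, every plan has expected utility at most $T\Stack(A,B)+CT/\log T$.
\item[(b)] If the game is nondegenerate, a constant strategy computable in polynomial time earns at least $T\Stack(A,B)-CT^{5/6}$ for every $\eta$ in that range.
\item[(c)] Suppose that the optimizer plays the same actions against $N$ learners with payoffs $B$, whose step sizes form a ladder in $[1/T,1]$. Its average utility per learner is at most $T\Stack(A,B)+CT/N$, even if it knows the step sizes and adapts to the play.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $v=\Stack(A,B)$ and fix $j$. Every $p\ge0$ with $p^\top B(e_i-e_j)\le0$ for all $i$ satisfies $p^\top(Ae_j-v\mathbf 1)\le0$. By Farkas' lemma, there are $\mu_{ji}\ge0$ with $Ae_j-v\mathbf 1\le\sum_i\mu_{ji}B(e_i-e_j)$ coordinatewise. Multiplying by $y_j(t)x(t)^\top$ and summing over $j$ and $t$ gives
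\[
\sum_tx(t)^\top Ay(t)\le Tv+\Big(\max_j\sum_i\mu_{ji}\Big)\Swap(\eta).
\]
Parts (a) and (c) now follow from Theorem~\ref{thm:main}.

For (b), linear programming finds a Stackelberg pair $(x^*,j)$ \cite{CS}, and a strategy $x'$ against which $j$ beats all other actions by some margin $g>0$. Play $(1-\delta)x^*+\delta x'$ with $\delta=1/\lceil T^{1/6}\rceil$. By (F2) the learner's regret is at most $2mT^{2/3}$, so $\sum_t(1-y_j(t))\le2mT^{2/3}/(\delta g)$. The optimizer therefore earns at least $Tv-2\delta T-4mT^{2/3}/(\delta g)$.
\end{proof}

\subsection{General forgetful learners}\label{sec:general}

For $L\ge1$, let $\Swap_L(\eta)=\sup_\phi\sum_t\ip{u(t)}{\phi(y(t))-y(t)}$, where $\phi$ ranges over the $L$-Lipschitz maps from $\mathcal K$ to itself. On the simplex, $\Swap\le\Swap_1$. For an integer $\nu$, the \emph{level-$\nu$ blocks} partition the rounds into consecutive intervals of length $2^{\max\{\nu,0\}}$, the last of which may be shorter.

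\begin{theorem}\label{thm:general}
Fix a reward sequence of length at most $T$ and a ladder $H\subset[1/T,1]$ of size $N$. If the play with each $\eta\in H$ is $(\kappa,\eta)$-forgetful, then
\[
\sum_{\eta\in H}\Swap_L(\eta)\le15\,T\log(2\kappa LN).
\]
\end{theorem}

\begin{proof}
Following \cite{DDFG,PR}, let $S_\nu=\sum_I\max_{z\in\mathcal K}\sum_{t\in I}\ip{u(t)}{z}$, where $I$ ranges over the level-$\nu$ blocks. This quantity is nonincreasing in $\nu$ and lies in $[-T,T]$. Put $r=\lceil\log(\kappa LN)\rceil$. For $\eta\in H$, put $\nu=\lfloor\log(1/\eta)\rfloor$, so that $1/2<2^\nu\eta\le1$.

By (F1), $\phi(y(t))$ varies by at most $L\kappa2^{-r}\le1/N$ within a level-$(\nu-r)$ block. Hence $\sum_t\ip{u(t)}{\phi(y(t))}\le S_{\nu-r}+T/N$. There are at most $T2^{-\nu-r}+1$ blocks of level $\nu+r$. By (F2), their regrets sum to at most $2T/N+\kappa/\eta+\kappa\eta T$. Since also $\Swap_L\le2T$,
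\[
\Swap_L(\eta)\le(S_{\nu-r}-S_{\nu+r})+3T/N+\min\{2T,\kappa/\eta\}+\min\{2T,\kappa\eta T\}.
\]
Over $H$, the first term sums to at most $4rT$, the second to $3T$, and each of the last two to at most $(4+2\log\kappa)T$. The total is at most $(15+8\log(\kappa LN))T$.
\end{proof}

\begin{corollary}\label{cor:general}
Fix the rewards, let $T\ge4$, and let $\alpha$ be uniform on an interval $\Gamma\subset[0,1]$ of positive length. With constants that depend only on $\Gamma$:
\begin{enumerate}
\item[(a)] Fixed Share with $\eta=T^{-\alpha}$ has $\E\Swap=O(T\log\log(mT)/\log T)$.
\item[(b)] Projected gradient ascent with step size $t^{-\alpha}$ in round $t$, on any compact convex subset of a Euclidean unit ball, has $\E\Swap_L=O(T\log(L\log T)/\log T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The number $\eta=T^{-\alpha}$ is log-uniform with $\log\rho=|\Gamma|\log T$, and ladders in $[1/T,1]$ have $N\le1+\log T$. Part (a) follows from Theorem~\ref{thm:general} and \eqref{eq:ladder}. For (b), the rounds $t<T/\log T$ contribute at most $2T/\log T$. On the remaining rounds, $\eta\le t^{-\alpha}\le\eta\log T$. The bound of \cite{Z} for decreasing step sizes gives regret at most $2/\eta+\frac12\sum_{t\in I}t^{-\alpha}$ on any interval $I$ of these rounds. So the play there is $(2\log T,\eta)$-forgetful, and the same argument applies.
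\end{proof}

\begin{example}\label{ex:mwu}
Give plain MWU the rewards $(\frac12,0,-1)$ for $T/2$ rounds and then $(-1,0,1)$ for $T/2$ rounds. Action $1$ has the largest historical reward until time $3T/4$, and action $2$ has it afterwards. Swapping $2$ for $3$ gains $(1/4-o(1))T$ whenever $\eta T\to\infty$. Thus one sequence defeats MWU at every exponent $\alpha<1$. By Corollary~\ref{cor:general}, mixing in a $1/T$ share of the uniform distribution makes this impossible.
\end{example}

\section{Optimizing utility against several learners}\label{sec:many}

There are now $k$ learners. Learner $\ell$ plays $y^\ell(t)\in\Delta_{m_\ell}$ and observes the rewards $B_\ell^\top x(t)$. The optimizer earns $\sum_\ell x(t)^\top A_\ell\,y^\ell(t)$, where $A_\ell,B_\ell\in[-1,1]^{n\times m_\ell}$. Each learner runs a $\kappa$-forgetful algorithm with $\kappa=T^{o(1)}$. The games are fixed and $T\to\infty$.

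The learners are divided into \emph{speed classes} $1,\dots,J$. A learner in class $j$ has step size $T^{-\alpha}$, with $\alpha$ uniform on $\Gamma_j=(\gamma_j,\gamma_j')$, where
\[
1\ge\gamma_1'>\gamma_1\ge\gamma_2'>\gamma_2\ge\dots\ge\gamma_J'>\gamma_J\ge0 .
\]
Thus class $1$ is the slowest. The joint law of the exponents is arbitrary.

\begin{assumption}\label{a:generic}
For each class, any profile of actions of its learners that are all best responses to a common $x$ are also their unique best responses to a common $x'$.
\end{assumption}

For one learner this is nondegeneracy. It holds for almost all payoffs. Indeed, it fails only if, for some class and profile $b$, the quantity $\max_x\min_{\ell,\,i\ne b_\ell}x^\top B_\ell(e_{b_\ell}-e_i)$ is zero, where $\ell$ ranges over the class. Adding $s$ to all entries of the columns $b_\ell$ adds $s$ to this quantity, so its zero set is null by Fubini's theorem.

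For a profile $b=(b_1,\dots,b_k)$, its \emph{$j$-prefix} $b^{\le j}$ lists the actions of the learners in classes $1,\dots,j$. Let $\mathrm{OPT}$ be the value of the following linear program over distributions $\pi$ of a pair $(a,b)$, where $a\in[n]$:
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{maximize}\quad&\textstyle\E_\pi\sum_\ell A_\ell(a,b_\ell)\\
\text{subject to}\quad&\E_\pi\big[\mathbf 1\{b^{\le j}=\sigma\}\,\big(B_\ell(a,b_\ell)-B_\ell(a,i)\big)\big]\ge0 .
\end{aligned}
\end{equation}
There is one constraint for each class $j$, each $j$-prefix $\sigma$, each learner $\ell$ in class $j$ and each action $i\in[m_\ell]$. In words, every learner best responds to the law of $a$ given the actions of its own class and of all slower classes. The program has $n\prod_\ell m_\ell$ variables.

\begin{theorem}\label{thm:many}
Let $U_T^*$ be the supremum of the optimizer's expected utility over all plans. Then $\limsup_TU_T^*/T\le\mathrm{OPT}$. Under Assumption~\ref{a:generic}, $\lim_TU_T^*/T=\mathrm{OPT}$.
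\end{theorem}

\subsection{Decoupling the plan from the learners}

For an interval $I$ of rounds and sequences $x(t),y(t)$ of distributions, let $\bar x_I$ and $\bar y_I$ be their averages over $I$. Their covariance is
\[
\mathrm{Cov}_I=\frac1{|I|}\sum_{t\in I}x(t)y(t)^\top-\bar x_I\bar y_I^\top=\frac1{|I|}\sum_{t\in I}(x(t)-\bar x_I)\,y(t)^\top .
\]
Suppose $I$ is partitioned into subintervals $I'$, on each of which $y$ varies by at most $\delta$ in $\ell_1$. Replacing $y(t)$ by its first value on each $I'$ gives, in the entrywise $\ell_1$ norm,
\begin{equation}\label{eq:cov}
\|\mathrm{Cov}_I\|_1\le2\delta+\sum_{I'}\frac{|I'|}{|I|}\,\|\bar x_{I'}-\bar x_I\|_1 .
\end{equation}
Put $r=\lceil\log(\kappa\log T)\rceil=o(\log T)$. Let $I(\alpha,t)$ be the block of level $\lfloor\alpha\log T\rfloor+r$ that contains round $t$.

\begin{lemma}\label{lem:quiet}
Let $\alpha$ be uniform on a fixed interval $\Gamma\subset[0,1]$, let $t$ be an independent uniform round, and put $I=I(\alpha,t)$ and $\eta=T^{-\alpha}$. Uniformly over plans:
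\begin{enumerate}
\item[(a)] If the sequence $y$, which may depend on $\alpha$, satisfies \textup{(F1)}, then $\E\|\mathrm{Cov}_I\|_1=o(1)$.
\item[(b)] If a learner satisfies \textup{(F2)}, then the positive part of its regret per round on $I$ has expectation $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_\nu$ be the average of $x$ on the level-$\nu$ block containing $t$, and let $p_\nu=\E\|X_\nu\|_2^2\in[0,1]$. The partitions are nested, so $\E\|X_{\nu-r}-X_{\nu+r}\|_2^2=p_{\nu-r}-p_{\nu+r}$. These differences sum over $\nu$ to at most $2r$. Each value of $\nu=\lfloor\alpha\log T\rfloor$ has probability at most $1/(|\Gamma|\log T)$. Apply \eqref{eq:cov} with the blocks of level $\nu-r$, for which $\delta\le\kappa2^{-r}\le1/\log T$. By Cauchy--Schwarz,
\[
\E\|\mathrm{Cov}_I\|_1\le\frac2{\log T}+\sqrt{\frac{2nr}{|\Gamma|\log T}}=o(1).
\]
For (b), sum (F2) over the blocks of level $\nu+r$. Given $\alpha$, the expectation is at most $\min\{2,\ 2/\log T+\kappa T^{\alpha-1}+\kappa T^{-\alpha}\}$. This tends to $0$ for every $\alpha\in(0,1)$, and dominated convergence finishes the proof.
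\end{proof}

\subsection{The optimal plan}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
\emph{Upper bound.} The utility is additive over learners, so we may assume that all learners in class $j$ share one exponent $\alpha_j$. Fix a plan, draw a uniform round $t$, and put $I_j=I(\alpha_j,t)$. Then $I_1\supset\dots\supset I_J$. Given $t$ and the exponents, independently draw $a\sim x(t)$ and, for each learner $\ell$ in each class $j$, an action $b_\ell\sim\bar y^\ell_{I_j}$.

Given the exponents, the law of $b^{\le j}$ depends on $t$ only through $I_j$. So, conditionally on the exponents, $I_j$ and $b^{\le j}$, the round $t$ is uniform in $I_j$, and $a$ has law $\bar x_{I_j}$. For $\ell$ in class $j$, Lemma~\ref{lem:quiet}(a) gives
\[
\E A_\ell(a,b_\ell)=\E\big[\bar x_{I_j}^\top A_\ell\,\bar y^\ell_{I_j}\big]=\frac1T\,\E\sum_sx(s)^\top A_\ell\,y^\ell(s)+o(1).
\]
Similarly, by both parts of that lemma,
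\[
\E\big[\mathbf 1\{b^{\le j}=\sigma\}\big(B_\ell(a,i)-B_\ell(a,b_\ell)\big)\big]
\le\E\Big[\max_{i'}\bar x_{I_j}^\top B_\ell\,e_{i'}-\bar x_{I_j}^\top B_\ell\,\bar y^\ell_{I_j}\Big]=o(1).
\]
Thus, along any sequence of plans with $T\to\infty$, every limit point of the law of $(a,b)$ is feasible for \eqref{eq:lp}. Its objective is the corresponding limit of the utility per round. Compactness gives the upper bound.

\emph{Removing ties.} For a prefix $\sigma$ of positive probability, let $x_\sigma$ be the conditional law of $a$. Call $\pi$ \emph{strict} if, for every $j$ and every such $j$-prefix, the class-$j$ actions in $\sigma$ are the unique best responses to $x_\sigma$. We show that every feasible $\pi$ is a limit of strict ones.

By Assumption~\ref{a:generic}, the open set of strategies to which a given class has unique best responses is dense: move slightly from $x$ towards $x'$. So for each $j$-prefix $\sigma$ of positive probability we can choose $x'_\sigma$ to which all learners have unique best responses, with those of class $j$ given by $\sigma$. For each such $\sigma$, add mass $\varepsilon^j$ to $\pi$. On this mass, $a\sim x'_\sigma$, the $j$-prefix is $\sigma$, and the faster classes best respond to $x'_\sigma$.

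Consider a constraint with $i\ne\sigma_\ell$, at a $j$-prefix $\sigma$ that now has positive mass. The original $\pi$ contributes a nonnegative amount. Mass added for prefixes of length at most $j$ contributes a positive amount whenever it is present. Mass added for longer prefixes contributes $O(\varepsilon^{j+1})$ in absolute value. It is present only if $\sigma$ already had positive probability, and then the mass added for $\sigma$ itself contributes $\Omega(\varepsilon^j)$. Hence, for small $\varepsilon$, the normalized distribution is strict.

\emph{The plan.} Fix a strict $\pi$, and put $L_j=\lfloor T^{\gamma_j'}/\log T\rfloor$. The whole horizon is a $0$-segment with the empty label. Given a $(j-1)$-segment with label $\sigma$, cut it into \emph{frames} of length $L_j$ and a shorter remainder. Split each frame into $j$-segments, one for each $j$-prefix $\sigma'$ of positive probability that extends $\sigma$. The segment labeled $\sigma'$ has length $L_j\,\pi(\sigma'\mid\sigma)+O(1)$. On a $J$-segment with label $b$ play $x_b$, and on remainders play anything. We regard the single rounds of a $J$-segment as its frames, and set $L_{J+1}=1$.

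We have $L_1=o(T)$ and $L_{j+1}=o(L_j)$. So the segments with label $\sigma$ fill a fraction $\pi(\sigma)+o(1)$ of the horizon. By downward induction on $j$, the plan averages to $x_\sigma+o(1)$ on each $j$-segment with label $\sigma$, and on each frame inside it.

Fix a learner $\ell$ in class $j$, its exponent $\alpha\in\Gamma_j$, and a $j$-segment $I$ with label $\sigma$. On each frame of $I$, and on the remainder, the learner moves by at most $\kappa T^{-\alpha}L_{j+1}=o(1)$. By \eqref{eq:cov}, $\mathrm{Cov}_I=o(1)$. By (F2), its regret per round on $I$ is $O(\kappa T^\alpha/L_j+\kappa T^{-\alpha})=o(1)$. Hence $\bar y^\ell_I$ is an $o(1)$-best response to $x_\sigma$, and strictness gives $\bar y_I^\ell=e_{\sigma_\ell}+o(1)$. On $I$, the optimizer therefore earns $x_\sigma^\top A_\ell\,e_{\sigma_\ell}+o(1)$ per round from this learner.

These errors are uniform over segments, so the utility per round from learner $\ell$ tends to $\E_\pi A_\ell(a,b_\ell)$. Dominated convergence lets us average over $\alpha$. Summing over $\ell$ and letting $\pi$ approach an optimum proves the lower bound.
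\end{proof}

\begin{example}
The optimizer has two actions and plays the first with probability $p$. One learner prefers to accept when $p\le1/3$, and another when $p\ge2/3$. The optimizer earns $1$ for each acceptance. If the learners are in the same class, then $\mathrm{OPT}=1$. If the first is slower, then $\mathrm{OPT}=3/2$. Up to a small perturbation, the optimal plan alternates between $p=0$ and $p=2/3$ in equal phases. The slow learner always accepts, and the fast one accepts half of the time.
\end{example}

\subsection{Learners who interact}

Now let all utilities be arbitrary functions of $(a,b_1,\dots,b_k)$ with values in $[-1,1]$. Each learner observes its expected rewards against the current mixed strategies of the others. A strategy $x$ induces a game among the learners. Let $V_{\mathrm{CCE}}$ be the optimizer's largest utility over all $x$ and all coarse correlated equilibria of the induced game.

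\begin{proposition}\label{prop:cce}
Suppose that the learners are $T^{o(1)}$-forgetful and share the step size $T^{-\alpha}$, with $\alpha$ uniform on a fixed interval in $[0,1]$. Then every plan has expected utility at most $(V_{\mathrm{CCE}}+o(1))T$. If every induced game has a unique coarse correlated equilibrium, a constant strategy attains $(V_{\mathrm{CCE}}-o(1))T$.
\end{proposition}

\begin{proof}
The product distribution $y(t)=y^1(t)\otimes\dots\otimes y^k(t)$ satisfies (F1) with $k\kappa$ in place of $\kappa$. Apply Lemma~\ref{lem:quiet} with this constant. With probability $1-o(1)$, the joint play on $I$ is within $o(1)$ of $\bar x_I\bar y_I^\top$, and every learner has regret at most $o(1)$ per round. Then $\bar y_I$ is an $o(1)$-approximate coarse correlated equilibrium of the game induced by $\bar x_I$. By compactness, the optimizer's utility per round on $I$ is at most $V_{\mathrm{CCE}}+o(1)$. For the last claim, play a maximizing $x$ constantly. By (F2), for every $\alpha\in(0,1)$ the learners' average joint play converges to the unique equilibrium.
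\end{proof}

\section{A lower bound for gradient ascent}

We show that Theorem~\ref{thm:main} is tight in both $m$ and $\rho$. The idea is that gradient ascent moves probability between large groups of similar actions about $m$ times faster than between single actions. One plan can therefore exploit a whole range of step sizes.

\begin{theorem}\label{thm:lower}
Let $m\ge66$, $g=\lfloor(m-2)/2\rfloor$ and $q=\lfloor g/16\rfloor$. There is a nondegenerate $2\times m$ game with Stackelberg value $0$ that has the following properties against projected gradient ascent started at the uniform distribution.
\begin{enumerate}
\item[(a)] For every known $\eta\le1/8$, some plan earns at least $T/2$.
\item[(b)] For every distribution of $\eta$ on $[\eta_0,\eta_1]\subset(0,1/8]$, some plan has expected utility at least
$T/(4+2\log\rho/\log q)$.
\end{enumerate}
In this game, the learner's swap regret is always at least a quarter of the optimizer's utility.
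\end{theorem}

\begin{proof}
The optimizer has actions $+$ and $-$. The learner has actions $b_+$ and $b_-$, and its other actions form two groups $G_+$ and $G_-$, each of size at least $g$. The learner's payoffs are
\[
B=\begin{array}{|c|c|c|c|c|}\hline
 &b_+&G_+&G_-&b_-\\\hline
+&1&1/2&-1&-1\\\hline
-&-1&-1&1/2&1\\\hline
\end{array}
\]
The optimizer earns $1$ when the learner plays in $G_+\cup G_-$, and $0$ otherwise. Replacing an action of $G_\pm$ by the mixture $\frac78b_\pm+\frac18b_\mp$ gains exactly $1/4$ against either row. So the groups are strictly dominated, the game is nondegenerate, and the Stackelberg value is $0$. This replacement is an average of swaps, which proves the last claim.

Let the plan alternate between $+$ and $-$ in phases of $\tau$ rounds, and suppose that $2/g\le\eta\tau\le1/8$. Consider $\ell$ consecutive rounds within one phase. Summing \eqref{eq:threshold} over these rounds and over the group with reward $1/2$ shows that their thresholds sum to at least $\eta\ell/2-1/g$. Any $\ell$ consecutive rounds meet at most $\ell/\tau+2$ phases, so their thresholds sum to at least
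\[
\frac{\eta\ell}2-\frac{\ell}{g\tau}-\frac2g\ \ge\ -\frac2g .
\]
Fix $b\in\{b_+,b_-\}$ and a time $t$. Let $s\le t$ be the last time at which $y_b=0$, or $s=1$ if there is none. The rewards of $b$ sum to at most $\tau$ on any interval. Summing \eqref{eq:threshold} from $s$ to $t-1$ gives
\[
y_b(t)\le\frac1m+\eta\tau+\frac2g<\frac14 .
\]
Thus the optimizer earns at least $1/2$ in every round.

The plan with $\tau=q^j$ therefore earns at least $T/2$ for all $\eta\in(q^{-j-1}/8,\ q^{-j}/8]$. For $j\ge0$ these intervals cover $(0,1/8]$, which proves (a). At most $2+\log\rho/\log q$ of them meet $[\eta_0,\eta_1]$. Choosing the most likely one proves (b).
\end{proof}

\section{Conclusion and future directions}

We studied how to plan against forgetful learners whose step sizes are uncertain. Against gradient ascent, one plan can exploit only a bounded number of step sizes in a ladder, and we determined the resulting swap regret up to a constant factor. Against a single learner, a constant strategy is then asymptotically optimal in almost every general-sum game. Against several learners, the remaining value of timing comes from their differences in speed, and it is given by a linear program.

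Several questions remain. Can the factor $\log\log T$ in Corollary~\ref{cor:general}(b) be removed for all convex sets? What is the optimal utility against learners who both interact and have separated speeds? What is the complexity of \eqref{eq:lp} when the number of classes is part of the input? Finally, it would be interesting to know how much an optimizer gains from limited feedback about the learner's play, between the plans studied here and full observation.

\end{document}
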